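\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\Lambda}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\afn}{A^{f\natural}}
\newcommand{\afc}{A^{f\natural}_{\CC}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cl}{\operatorname{Cliff}}
\newcommand{\Sp}{\operatorname{\textsl{Spin}}}
\newcommand{\SO}{\operatorname{\textsl{SO}}}
\newcommand{\Co}{\operatorname{\textsl{Co}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{sthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

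\begin{document}

\title[Integral traces and super-moonshine]{Integral traces and
super-moonshine for Conway's largest sporadic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duncan's theorem that the $N=1$ super vertex
operator algebra $\afn$, over the real or the complex numbers, has
Conway's group $\Co_1$ as its full automorphism group. Conway's
generators are shown directly to fix the superconformal vector.
Conversely, supersymmetry and Poisson summation show that every
symmetry has integral trace in the $24$ dimensional representation, and
this forces it to preserve the Leech lattice.
\end{abstract}

\maketitle

\section{Introduction}

The Monster is the automorphism group of the Moonshine vertex operator
algebra \cite{FLM}. Conway's largest sporadic group $\Co_1$ has a
similar description, due to Duncan \cite{Dun}, in terms of a super
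vertex operator algebra (SVOA) $\afn$ of rank $12$. The bare SVOA has a
Lie group of symmetries, covered by $\Sp_{24}$. The Golay code singles
out a spinor $t$, a multiple of which defines an $N=1$ structure, and
the problem is to determine the stabilizer of $t$.

In this note we give new proofs of the following results of \cite{Dun}.
The first supplies the object, and the second is the main theorem.

\begin{sthm}[\ref{ThmCnst}]
With the vector $\tau=\sqrt8\,t$, the SVOA $\afn$ is a self-dual
rational $N=1$ SVOA of rank $12$.
\end{sthm}

\begin{sthm}[\ref{ThmSymms}]
The stabilizer of $t$ in $\Sp_{24}(\CC)$ is isomorphic to $\Co_0$. The
automorphism groups of the $N=1$ SVOA $\afn$ and of its
complexification are both isomorphic to $\Co_1$.
\end{sthm}

Duncan also gives a characterization of $\afn$ among $N=1$ SVOAs. That
uniqueness theorem is a separate statement, which we neither use nor
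reprove.

An action of $\Co_1$ on such an object was predicted in \cite{FLMBerk},
and an action on the underlying SVOA appears in \cite{BR}. The
identification of the full group in \cite{Dun} has three steps. First,
the Schur multiplier of $\Co_0$ and the character degrees of $\Co_1$
are used to place $\Co_0$ inside the stabilizer. Second, the stabilizer
is shown to be finite, using algebraic groups. Third, $\Co_0$ is shown
to be a maximal finite subgroup of $\SO_{24}(\CC)$. This last step is
the hardest. It uses P.~Hall's theorem on $p$-groups of symplectic
type, realizability over totally real abelian fields, and inertia
groups at ramified primes.

\medskip

We replace the second and third steps by one observation: \emph{an
element of $\Sp_{24}(\CC)$ that fixes a superconformal vector has
integral trace on $\CC^{24}$} (Proposition~\ref{PropInt}). Indeed,
supersymmetry identifies this trace with a quotient of a theta series
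by $\eta^{12}$, and Poisson summation turns the quotient into a signed
count of lattice points. It is then easy to see that an orthogonal
group containing $\Co_0$ and having integral traces preserves the Leech
lattice (Proposition~\ref{PropRec}). Finiteness needs no separate
argument. For the first step we check Conway's generators directly
(Proposition~\ref{PropLower}), so no Schur multiplier or character
table is needed. What we quote is the standard theory of lattice and
Clifford module SVOAs, and Conway's description of $M_{24}$ and
$\Co_0$.

The idea of the integrality argument comes from work on topological
defects. Volpato \cite{Vol} and Angius, Giaccari, Harrison and Volpato
\cite{AGHV} argue that the Witten index twined by a supersymmetric
defect is an integer, because a modular transformation turns it into
the index of a twisted sector. They deduce that such defects act by
endomorphisms of the Leech lattice. Both papers take Duncan's theorem
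as known. Our contribution is to see that this idea proves the theorem
itself, and that for an arbitrary element of the complex spin group it
can be carried out without defects or orbifold theory. For elements of
$\Co_0$, the cancellation that makes the index constant was used by
Duncan and Mack-Crane \cite{DM}; see also \cite{FJ}. The spinor $t$ is
Duncan's. An elementary verification that it is superconformal is given
by Harvey and Moore \cite{HM}, and ours is a variant based on symmetry.

In \S\ref{SecSVOA} we recall the SVOA. In \S\ref{SecLeech} we treat
groups with integral traces, and in \S\ref{SecCliff} we construct $t$
and the action of $\Co_0$. The two theorems are proved in
\S\ref{SecStruc}.

\subsection{Notation}

Let $\Omega=\FF_{23}\cup\{\infty\}$, with some fixed ordering. Subsets
of $\Omega$ form an $\FF_2$-vector space under symmetric difference,
written $+$. Let $\gl$ be a real Euclidean space with orthonormal basis
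$\{e_i\}_{i\in\Omega}$, and let $\gl_\CC$ be its complexification. For
$X\subset\Omega$, the map $\varepsilon_X$ negates the $e_i$ with
$i\in X$ and fixes the others. All forms are extended bilinearly to
complexifications.

In the Clifford algebra $\Cl(\gl)$ we have $u^2=-\langle u,u\rangle$
for $u\in\gl$, and $e_X$ denotes the ordered product of the $e_i$ with
$i\in X$. Conjugation gives the double covers $\Sp(\gl)\to\SO(\gl)$ and
$\Sp(\gl_\CC)\to\SO(\gl_\CC)$, with kernel $\{\pm1\}$. The irreducible
$\Cl(\gl)$-module $\mathbb S$ has real dimension $2^{12}$, and carries
a positive definite form $\langle\cdot\,,\cdot\rangle$ for which unit
vectors of $\gl$ act orthogonally. The trace of $e_X$ on $\mathbb S$ is
zero for $X\ne\emptyset$. The two eigenspaces of $e_\Omega$ are the
half-spin modules.

In an SVOA we write $Y(a,x)=\sum a_{(n)}x^{-n-1}$, with $\vac$ for the
vacuum and $\omega$ for the conformal vector. The Dedekind function is
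$\eta=q^{1/24}\prod_{n>0}(1-q^n)$.

\section{SVOA structure}\label{SecSVOA}

\subsection{The lattice SVOA}\label{SecLatt}

Let $D\subset\RR^{12}$ be the lattice of integer vectors with even
coordinate sum. Put $v=(1,0,\dots,0)$ and
$s=(\frac12,\dots,\frac12)$. Then $M=D\cup(D+s)$ is an odd unimodular
lattice. We set
\[
 \afc=V_M=V_D\oplus V_{D+s},\qquad
 A_{\rm tw}=V_{M+v}=V_{D+v}\oplus V_{D+s+v}.
\]
We use the following standard facts.
\begin{enumerate}
\item[(V1)] The lattice SVOA $V_M$ is simple of rank $12$, its even
part $V_D$ is rational, and it is its own unique irreducible module.
The $V_D$-module $V_{D+s}$ is a simple current, so the product of two
odd vectors is determined up to one overall scalar by the module
structure \cite{Don,DL,DLM}.

\item[(V2)] The boson-fermion correspondence identifies
$V_D\oplus V_{D+v}$ with the Clifford module SVOA of $\gl_\CC$, and
$V_{D+s}\oplus V_{D+s+v}$ with its canonically twisted module
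\cite{Fre,FFR}. Each of these four summands is irreducible under the
modes of $(V_D)_1=\so(\gl_\CC)$. The lowest degree subspace of
$V_{D+v}$ is $\gl_\CC$, in degree $1/2$. Those of $V_{D+s}$ and
$V_{D+s+v}$ are the two complex half-spin modules, in degree $3/2$.

\item[(V3)] The space $A_{\rm tw}$ is a canonically twisted
$V_M$-module, and odd vectors of $V_M$ interchange its two summands
\cite{DL,Li}.
\end{enumerate}

The zero modes of $\so(\gl_\CC)$ act as derivations, so they integrate
to an action of $\Sp(\gl_\CC)$ on $\afc$ and $A_{\rm tw}$ satisfying
$gY(a,x)g^{-1}=Y(ga,x)$. A maximal torus consists of the elements
$\exp(2\pi\ii z_{(0)})$ with $z\in\CC^{12}$. Such an element acts by
$e^{2\pi\ii(\lambda,z)}$ on vectors of momentum $\lambda$.

Write $(\afc)_{3/2}=S_\CC$, where $S\subset\mathbb S$ is a half-spin
module. By changing the identification in (V2) by a reflection of
$\gl$, we may take $S$ to be either one. The pairing $a_{(2)}b$ on
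$S_\CC$ is invariant and non-zero, so after rescaling the odd part we
have
\begin{equation}\label{EqNorm}
 a_{(2)}b=\langle a,b\rangle\vac\qquad(a,b\in S_\CC).
\end{equation}
Performing the Clifford module construction over $\RR$ gives a real
form $\afn$ of the space $\afc$, with $(\afn)_{3/2}=S$. It is stable
under $\Sp(\gl)$. Complex conjugation respects the $V_D$-module
structure and \eqref{EqNorm}, so by (V1) it respects all products. Thus
$\afn$ is a real SVOA. By (V1) again it is the one defined in
\cite{Dun}.

\subsection{Automorphisms}

Let $\gz$ be the one of $\pm e_\Omega$ that acts as the identity on
$S$.

\begin{lem}\label{LemAut}
The group of SVOA automorphisms of $\afc$ is
$\Sp(\gl_\CC)/\langle\gz\rangle$.
\end{lem}
\begin{proof}
An automorphism $\varphi$ induces an automorphism of $\so(\gl_\CC)$,
and the twist of $S_\CC$ by this automorphism is isomorphic to $S_\CC$.
Non-inner automorphisms interchange the half-spin modules, so this one
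is inner. After multiplying by an element of $\Sp(\gl_\CC)$ we may
assume that $\varphi$ fixes $\so(\gl_\CC)$ pointwise. By (V2) and
Schur's lemma, $\varphi$ is then the identity on $V_D$ and a scalar on
$V_{D+s}$. The scalar is $\pm1$ by \eqref{EqNorm}, so $\varphi$ is
induced by $\pm1\in\Sp(\gl_\CC)$. Finally, an element that acts
trivially is central, and of the central elements
$\pm1,\pm e_\Omega$ only $1$ and $\gz$ act trivially on $S$.
\end{proof}

\subsection{$N=1$ structures}\label{SecN1}

A vector $\tau\in(\afc)_{3/2}$ is \emph{superconformal} if
\begin{equation}\label{EqSC}
 \tau_{(2)}\tau=8\cdot\vac,\qquad \tau_{(1)}\tau=0,\qquad
 \tau_{(0)}\tau=2\omega.
\end{equation}
By the commutator formula, the operators $G(r)=\tau_{(r+1/2)}$ then
satisfy
\[
 G(r)G(r')+G(r')G(r)=2L(r+r')+(4r^2-1)\delta_{r+r',0}.
\]
Here $r,r'\in\ZZ+\frac12$ on $\afc$, which gives the Neveu--Schwarz
algebra of central charge $12$, and $r,r'\in\ZZ$ on $A_{\rm tw}$. In
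particular,
\begin{equation}\label{EqG0}
 G(0)^2=L(0)-\tfrac12\quad\text{on }A_{\rm tw}.
\end{equation}
An automorphism of the $N=1$ structure is an SVOA automorphism that
fixes $\tau$.

\section{The Leech lattice}\label{SecLeech}

\subsection{Conway's description}\label{SecConway}

The facts listed here are in \cite[Chs.~10 and~11]{CS}; see also
\cite{Con}. Let $Q\subset\Omega$ be the set of squares in $\FF_{23}$,
including $0$, and let $N=\Omega\setminus Q$. The Golay code $\GG$ is
spanned by $\Omega$ and the translates of $N$. It is self-dual and
doubly-even, with minimum weight $8$.

\begin{enumerate}
\item[(C1)] The group $M_{24}=\Aut(\GG)$ is a transitive group of even
permutations of $\Omega$. It is generated by
\[
 \alpha\colon i\mapsto i+1,\quad
 \beta\colon i\mapsto 2i,\quad
 \gamma\colon i\mapsto -1/i,\quad
 \delta\colon i\mapsto
 \begin{cases} i^3/9&(i\in Q),\\ 9i^3&(i\in N).\end{cases}
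\]
The group $\langle\alpha,\beta\rangle$ has order $253$. The elements
$\gamma$ and $\delta$ have orders $2$ and $5$, and they normalize
$\langle\beta\rangle$.

\item[(C2)] Let $T_1,\dots,T_6$ be the columns of the Miracle Octad
Generator. They partition $\Omega$, and each is labelled by $\FF_4$.
For $j=(j_1,\dots,j_6)\in T_1\times\dots\times T_6$, the set
$(T_1\setminus\{j_1\})\cup\{j_2,\dots,j_6\}$ lies in $\GG$ exactly when
$j$ lies in the hexacode, an additive subgroup of $\FF_4^6$ of order
$64$. Columnwise translation by a hexacode word is an element of
$M_{24}$.

\item[(C3)] The Leech lattice $\LL\subset\gl$ is unimodular and
satisfies $\sqrt8\,\ZZ^\Omega\subset\LL\subset\frac1{\sqrt8}\ZZ^\Omega$.
Its isometry group $\Co_0$ is generated by the $\varepsilon_C$ for
$C\in\GG$, the permutations in $M_{24}$, and the element
$\xi=r_1\cdots r_6\,\varepsilon_{T_1}$. Here $r_k$ is the reflection in
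the unit vector $u_k=\frac12\sum_{i\in T_k}e_i$. By definition
$\Co_1=\Co_0/\{\pm1\}$.

\item[(C4)] The orbits of $\Co_0$ on the non-zero elements of
$\LL/2\LL$ have sizes $98280$, $8386560$ and $8292375$.
\end{enumerate}

It follows from (C4) that $\LL/2\LL$ is irreducible. Indeed, a non-zero
submodule has an odd number of non-zero elements. So it contains the
orbit of size $8292375>2^{22}$, and has dimension at least $23$. This
cannot hold for both a submodule and its orthogonal complement.

\subsection{Groups with integral traces}

The next result is an instance of a classical argument about invariant
lattices. Compare \cite[Thm.~1]{Vol}.

\begin{prop}\label{PropRec}
Let $H$ be a group of isometries of $\gl_\CC$ that contains $\Co_0$. If
every element of $H$ has integral trace, then $H=\Co_0$.
\end{prop}
\begin{proof}
Since $\GG=\GG^\perp$ has no words of weight $2$, the group
$\{\varepsilon_C\}$ acts on the $e_i$ by distinct characters. Hence
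\[
 p_i=2^{-12}\sum_{C\in\GG}(-1)^{|C\cap\{i\}|}\varepsilon_C
\]
is the orthogonal projection onto $\CC e_i$. Let $h\in H$ and
$i,j\in\Omega$, and choose $\sigma\in M_{24}$ with $\sigma(i)=j$. Then
$\langle he_j,e_i\rangle=\tr(p_ih\sigma)\in2^{-12}\ZZ$. So by (C3) the
$H$-invariant group $\sum_{h\in H}h\LL$ lies between $\LL$ and
$2^{-15}\LL$.

Multiplying by a suitable power $2^k$, with $k\ge0$, we obtain an
$H$-invariant lattice $L$ with $2^k\LL\subset L\subset\LL$ and
$L\not\subset2\LL$. The irreducibility of $\LL/2\LL$ gives
$\LL=L+2\LL$. Iterating, $\LL=L+2^k\LL=L$. Thus $H$ preserves $\LL$.
\end{proof}

\section{Clifford algebras}\label{SecCliff}

\subsection{Lifts of the Golay code}

Because $\GG$ is doubly-even, the elements $\pm e_C$ with $C\in\GG$
form an elementary abelian group of order $2^{13}$. A \emph{lift} of
$\GG$ is a complement to $\{\pm1\}$ in this group. Given a lift $G$ and
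$X\subset\Omega$, write $G+X$ for $e_XGe_X^{-1}$. This is obtained from
$G$ by multiplying the element over $C$ by $(-1)^{|C\cap X|}$. Since
$\GG$ is self-dual, the lifts form an affine space over the co-code
$\GG^*=\FF_2^\Omega/\GG$. The group $M_{24}$ acts on $\Cl(\gl)$ by
permuting the $e_i$, and $\sigma(G+X)=\sigma G+\sigma X$.

\begin{lem}\label{LemLift}
Some lift of $\GG$ is invariant under $M_{24}$.
\end{lem}
\begin{proof}
A group of odd order acting on an affine space over $\FF_2$ fixes the
barycentre of any orbit. So $\langle\alpha,\beta\rangle$ fixes a lift
$G_0$. Likewise, a class in $\GG^*$ fixed by $\beta$ has a
$\beta$-invariant representative. The orbits of $\beta$ on $\Omega$ are
$\{0\}$, $\{\infty\}$, $Q\setminus\{0\}$ and $N\setminus\{\infty\}$,
and both $Q$ and $N$ lie in $\GG$. Hence $\beta$ fixes exactly four
lifts, namely the $G_0+X$ with $X\subset\{0,\infty\}$.

These four are permuted by $\gamma$ and $\delta$. As $\delta$ has order
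$5$, it fixes each of them. Write $\gamma G_0=G_0+X$ with
$X\subset\{0,\infty\}$. Since $\gamma^2=1$ we have $\gamma X=X$, and
since $\gamma$ interchanges $0$ and $\infty$, either $X=\emptyset$ or
$X=\{0,\infty\}$. In the first case $G_0$ is fixed by all four
generators in (C1). In the second case $G_0+\{\infty\}$ is.
\end{proof}

\subsection{The Golay spinor}\label{SecSpinor}

Fix an $M_{24}$-invariant lift $G$. The projection
$2^{-12}\sum_{g\in G}g$ has trace $1$ on $\mathbb S$, so the fixed
space of $G$ is a line. Let $t$ be a unit vector on this line. As $G$
contains one of $\pm e_\Omega$, the vector $t$ lies in a half-spin
module, and we take this to be the $S$ of \S\ref{SecLatt}. Our $t$ is
the vector $1_G$ of \cite{Dun}. An arbitrary lift is allowed there, but
this makes no difference: the sign change $\varepsilon_X$ of $\gl$
carries the construction for $G$ to the construction for $G+X$.

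If $X\notin\GG$ then $|X\cap C|$ is odd for some $C\in\GG$, so $e_X$
anticommutes with an element of $G$. Therefore
\begin{equation}\label{EqExp}
 \langle e_Xt,t\rangle=
 \begin{cases}\pm1&\text{if }X\in\GG,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{prop}\label{PropLower}
Every element of $\Co_0$ is the image of an element of $\Sp(\gl)$ that
fixes $t$.
\end{prop}
\begin{proof}
Since $-1\in\Sp(\gl)$ negates $t$, it suffices to give each generator
in (C3) a preimage that sends $t$ to $\pm t$. For $\varepsilon_C$ we
take $e_C$. A permutation $\sigma\in M_{24}$ is even, so it has a
preimage $\hat\sigma\in\Sp(\gl)$. This normalizes $G$, and so
$\hat\sigma t=\pm t$.

A preimage of $\xi$ is $x=u_1\cdots u_6\,e_{T_1}$. Expanding the $u_k$
gives
\[
 \langle xt,t\rangle=\frac1{64}\sum_{j\in T_1\times\dots\times T_6}
 \langle e_{j_1}\cdots e_{j_6}\,e_{T_1}t,t\rangle .
\]
By (C2) and \eqref{EqExp}, the term indexed by $j$ is $\pm1$ when $j$
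is one of the $64$ hexacode words, and is $0$ otherwise. Let $\sigma$
be translation by a hexacode word. It preserves each $T_k$ and permutes
$T_1$ evenly, so conjugation by $\hat\sigma$ sends
$e_{j_1}\cdots e_{j_6}e_{T_1}$ to
$e_{\sigma j_1}\cdots e_{\sigma j_6}e_{T_1}$. Since $\hat\sigma$ is
orthogonal and $\hat\sigma t=\pm t$, the terms indexed by $j$ and
$\sigma j$ are equal. Translations are transitive on the hexacode, so
all $64$ non-zero terms are equal and $\langle xt,t\rangle=\pm1$. As
$xt$ and $t$ are real unit vectors, $xt=\pm t$.
\end{proof}

\section{Structure of $\afn$}\label{SecStruc}

\subsection{Construction}

Set $\tau=\sqrt8\,t\in(\afn)_{3/2}$.

\begin{thm}\label{ThmCnst}
With the vector $\tau$, the SVOA $\afn$ is a self-dual rational $N=1$
SVOA of rank $12$.
\end{thm}
\begin{proof}
In view of (V1) we need only check \eqref{EqSC}. The first equation
follows from \eqref{EqNorm}. By Proposition~\ref{PropLower}, the
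vectors $\tau_{(1)}\tau\in(V_D)_1$ and $\tau_{(0)}\tau\in(V_D)_2$ are
fixed by the $\varepsilon_C$ and by $M_{24}$.

In the fermionic description, $(V_D)_1$ has a basis consisting of the
$e_i(-\frac12)e_j(-\frac12)\vac$ with $i<j$. A basis for $(V_D)_2$
consists of the analogous products of four distinct $e_i(-\frac12)$,
together with all the $e_i(-\frac32)e_j(-\frac12)\vac$. These are
eigenvectors for the $\varepsilon_C$. Since $\GG=\GG^\perp$ has no
words of weight $2$ or $4$, the only ones fixed by every
$\varepsilon_C$ are the $e_i(-\frac32)e_i(-\frac12)\vac$. These are
permuted transitively by $M_{24}$, and their sum is a multiple of
$\omega$. Hence $\tau_{(1)}\tau=0$ and $\tau_{(0)}\tau=\kappa\omega$
for some scalar $\kappa$.

Now apply $L(2)$. We have $L(2)\omega=6\cdot\vac$. As $\tau$ is primary
of degree $3/2$, we also have
$L(2)\tau_{(0)}\tau=\frac32\tau_{(2)}\tau=12\cdot\vac$. So $\kappa=2$.
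\end{proof}

\subsection{Symmetries}

The following proposition is the main step.

\begin{prop}\label{PropInt}
If $g\in\Sp(\gl_\CC)$ fixes a superconformal vector of $\afc$, then the
trace $\chi$ of $g$ on $\gl_\CC$ is an integer.
\end{prop}
\begin{proof}
On $A_{\rm tw}$ the element $g$ commutes with $G(0)$. By (V3) and
\eqref{EqG0}, $G(0)$ is an isomorphism between the degree $n$ subspaces
of $V_{D+v}$ and $V_{D+s+v}$ for every $n\ne1/2$. In degree $1/2$ these
subspaces are $\gl_\CC$ and $0$. Therefore
\begin{equation}\label{EqIndex}
 \tr|_{V_{D+v}}\,g\,q^{L(0)-1/2}-\tr|_{V_{D+s+v}}\,g\,q^{L(0)-1/2}=\chi .
\end{equation}

The semisimple part of $g$ is conjugate to $\exp(2\pi\ii z_{(0)})$ for
some $z\in\CC^{12}$, and this element has the same trace as $g$ on
every homogeneous subspace. Also, $e^{2\pi\ii(\lambda,v)}$ equals $1$
for $\lambda\in D+v$ and $-1$ for $\lambda\in D+s+v$. So if we put
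$w=z+v$ and $q=e^{-2\pi y}$ with $y>0$, then \eqref{EqIndex} reads
\[
 \chi\,\eta(\ii y)^{12}
 =\sum_{\lambda\in M+v}e^{-\pi y(\lambda,\lambda)+2\pi\ii(\lambda,w)} .
\]
Since $M$ is unimodular, Poisson summation rewrites the right hand side
as
\[
 y^{-6}\sum_{\mu\in M}e^{2\pi\ii(\mu,v)}\,e^{-\pi(\mu-w,\mu-w)/y},
\]
and here $e^{2\pi\ii(\mu,v)}=\pm1$. On the left hand side we have
$\eta(\ii y)^{12}=y^{-6}\eta(\ii/y)^{12}$. Put $u=1/y$ and
$b_\mu=\pi\bigl(1-(\mu-w,\mu-w)\bigr)$. We obtain
\begin{equation}\label{EqDual}
 \chi\prod_{n>0}(1-e^{-2\pi nu})^{12}
 =\sum_{\mu\in M}e^{2\pi\ii(\mu,v)}\,e^{b_\mu u}\qquad(u>0).
\end{equation}

Let $u\to\infty$. The left hand side tends to $\chi$. Only finitely
many $\mu$ have $\operatorname{Re}b_\mu\ge0$, and the sum of the other
terms tends to $0$ by dominated convergence. So
\[
 f(u)=-\chi+\sum_{\operatorname{Re}b_\mu\ge0}
 e^{2\pi\ii(\mu,v)}\,e^{b_\mu u}
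\]
tends to $0$. Collect terms to write $f(u)=\sum_b a_be^{bu}$, a finite
sum over distinct $b$ with $\operatorname{Re}b\ge0$. Then every $a_b$
vanishes. For otherwise we could take $b$ of largest real part with
$a_b\ne0$, and the mean of $f(u)e^{-bu}$ over $[0,U]$ would tend both
to $0$ and to $a_b$ as $U\to\infty$. In particular $a_0=0$, which says
that
\[
 \chi=\sum_{\substack{\mu\in M\\(\mu-w,\mu-w)=1}}
 e^{2\pi\ii(\mu,v)}\ \in\ \ZZ. \qedhere
\]
\end{proof}

\begin{rmk}
For $g=1$ we have $w=v$. The last sum then runs over the $\mu\in D$ at
distance $1$ from $v$. There are $24$ of these, each with sign $+1$.
\end{rmk}

\begin{thm}\label{ThmSymms}
The stabilizer $F$ of $t$ in $\Sp(\gl_\CC)$ lies in $\Sp(\gl)$ and maps
isomorphically onto $\Co_0$. The automorphism groups of the $N=1$ SVOAs
$\afn$ and $\afc$ are both isomorphic to $\Co_1$.
\end{thm}
\begin{proof}
As $-1\notin F$, the group $F$ maps isomorphically onto a subgroup $H$
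of $\SO(\gl_\CC)$. By Proposition~\ref{PropLower}, $H$ contains
$\Co_0$. By Theorem~\ref{ThmCnst} and Proposition~\ref{PropInt}, every
element of $H$ has integral trace. So $H=\Co_0$ by
Proposition~\ref{PropRec}, and $F\subset\Sp(\gl)$ by
Proposition~\ref{PropLower}.

By Lemma~\ref{LemAut}, the automorphism group of the $N=1$ SVOA $\afc$
is $F/\langle\gz\rangle$. The image of $\gz$ in $\Co_0$ is $-1$, so
this group is isomorphic to $\Co_1$. Every automorphism of $\afn$
extends uniquely to $\afc$, and $F\subset\Sp(\gl)$ preserves $\afn$.
Hence the real form has the same automorphism group.
\end{proof}

\begin{thebibliography}{AGHV}

\bibitem[AGHV]{AGHV}
R.~Angius, S.~Giaccari, S.~M. Harrison and R.~Volpato,
\emph{Non-invertible defects from the Conway SCFT to K3 sigma models I:
general results}, arXiv:2504.18619.

\bibitem[BR]{BR}
R.~E. Borcherds and A.~J.~E. Ryba, \emph{Modular Moonshine II}, Duke
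Math. J. \textbf{83} (1996), 435--459.

\bibitem[Con]{Con}
J.~H. Conway, \emph{A group of order
$8{,}315{,}553{,}613{,}086{,}720{,}000$}, Bull. London Math. Soc.
\textbf{1} (1969), 79--88.

\bibitem[CS]{CS}
J.~H. Conway and N.~J.~A. Sloane, \emph{Sphere packings, lattices and
groups}, 3rd ed., Springer, 1999.

\bibitem[Don]{Don}
C.~Dong, \emph{Vertex algebras associated with even lattices}, J.
Algebra \textbf{161} (1993), 245--265.

\bibitem[DL]{DL}
C.~Dong and J.~Lepowsky, \emph{Generalized vertex algebras and relative
vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[DLM]{DLM}
C.~Dong, H.~Li and G.~Mason, \emph{Regularity of rational vertex
operator algebras}, Adv. Math. \textbf{132} (1997), 148--166.

\bibitem[Dun]{Dun}
J.~F. Duncan, \emph{Super-moonshine for Conway's largest sporadic
group}, Duke Math. J. \textbf{139} (2007), 255--315;
arXiv:math/0502267.

\bibitem[DM]{DM}
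J.~F.~R. Duncan and S.~Mack-Crane, \emph{The moonshine module for
Conway's group}, Forum Math. Sigma \textbf{3} (2015), e10.

\bibitem[FFR]{FFR}
A.~J. Feingold, I.~B. Frenkel and J.~F.~X. Ries, \emph{Spinor
construction of vertex operator algebras, triality, and $E_8^{(1)}$},
Contemp. Math. 121, Amer. Math. Soc., 1991.

\bibitem[Fre]{Fre}
I.~B. Frenkel, \emph{Two constructions of affine Lie algebra
representations and boson-fermion correspondence in quantum field
theory}, J. Funct. Anal. \textbf{44} (1981), 259--327.

\bibitem[FLM85]{FLMBerk}
I.~B. Frenkel, J.~Lepowsky and A.~Meurman, \emph{A moonshine module for
the Monster}, in: Vertex operators in mathematics and physics,
Springer, 1985, 231--273.

\bibitem[FLM88]{FLM}
I.~B. Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator
algebras and the Monster}, Academic Press, 1988.

\bibitem[FJ]{FJ}
A.~Furet and T.~Johnson-Freyd, \emph{Ground-state degeneracy of twisted
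sectors of Conway Moonshine SCFT}, arXiv:2305.05081.

\bibitem[HM]{HM}
J.~A. Harvey and G.~W. Moore, \emph{Moonshine, superconformal symmetry,
and quantum error correction}, arXiv:2003.13700.

\bibitem[Li]{Li}
H.~Li, \emph{Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules}, Contemp. Math. \textbf{193} (1996),
203--236.

\bibitem[Vol]{Vol}
R.~Volpato, \emph{Vertex algebras, topological defects, and Moonshine},
arXiv:2412.21141.

\end{thebibliography}

\end{document}
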